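\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ef}{\mathbb{E}_{\mathrm{free}}}
\newcommand{\CL}{\mathcal{L}}

\title[Characterization of Gibbsian line ensembles by translation]
{Characterization of $H$-Brownian Gibbsian line ensembles by translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dimitrov's theorem that the law of an $H$-Brownian Gibbsian line ensemble is determined by the law of its first curve, for convex and asymptotically exponential $H$. The proof translates the first $k$ curves by one deterministic function, and uses only the Cameron--Martin formula and the uniqueness of Laplace transforms. The same method extends the theorem to every nonconstant nondecreasing Hamiltonian and recovers the Dimitrov--Matetski theorem for non-intersecting ensembles.
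\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}\label{Section1}

\subsection{Gibbsian line ensembles}\label{Section1.1}
A line ensemble is a finite or infinite sequence $\CL=(\CL_1,\CL_2,\dots)$ of random continuous functions on an interval $\Lambda$. Informally, it has the \emph{$H$-Brownian Gibbs property} if on each $[a,b]\subset\Lambda$ its curves are Brownian bridges, with each neighboring pair paying the energy $\int_a^b H(\CL_{i+1}(u)-\CL_i(u))\,du$. The main examples were constructed by Corwin and Hammond. The choice $H(x)=e^x$ corresponds to the KPZ line ensemble \cite{CH16}. The degenerate choice $H(x)=\infty\cdot\mathbf 1\{x\ge0\}$, which forbids intersections, corresponds to the parabolic Airy line ensemble \cite{CH14}.

Dimitrov and Matetski \cite{DM21} showed that in the non-intersecting case the law of $\CL_1$ determines that of $\CL$. Dimitrov then obtained the following counterpart for continuous $H$, and our purpose is to give a simpler proof of it.

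\begin{theorem}[{\cite[Theorem 1.1]{Dim22}}]\label{ThmIntro}
Let $H:[-\infty,\infty)\to[0,\infty)$ be continuous and convex, and assume that for some $\lambda>0$
\begin{equation}\label{Exp}
\lim_{y\to\infty}\frac{H(x+y)}{H(y)}=e^{\lambda x}\quad\text{uniformly for $x$ in compact subsets of $\R$.}
\end{equation}
Let $\CL^1,\CL^2$ be line ensembles on $\Lambda$ with the $H$-Brownian Gibbs property, each having $N\in\N\cup\{\infty\}$ curves. If $\CL^1_1$ and $\CL^2_1$ have the same finite-dimensional distributions, then $\CL^1$ and $\CL^2$ have the same law.
\end{theorem}

\begin{remark}
As in \cite{Dim22}, the \emph{partial} Gibbs property is enough. We prove the result in that generality, see Theorem \ref{ThmMain}.
\end{remark}

\begin{remark}
The introduction of \cite{Dim22} raises the possibility of removing \eqref{Exp} and of relaxing convexity. Theorem \ref{ThmMono} below does both.
\end{remark}

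The proof in \cite{Dim22}, the only earlier one that we know of, is an induction on the number of curves. To detect $\CL_{k+1}$, it compares two probabilities that the first $k$ curves make a deep, short dip, computed with and without $\CL_{k+1}$ present. Finding the limit of the ratio requires estimates for interacting bridges conditioned on this rare event. Bounding the ratio requires a monotone coupling, which is built from random walk approximations and Markov chain dynamics.

We keep the induction, but produce the dip by a deterministic translation. If the first $k$ curves are all moved by the \emph{same} function $h$, their mutual interactions do not change. Only two things do: the Brownian density, by an explicit factor that involves these $k$ curves alone, and the interaction between $\CL_k$ and $\CL_{k+1}$. Consequently, with $D=\CL_{k+1}-\CL_k$, the law of the first $k$ curves determines
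\begin{equation}\label{Obs}
\E\left[F(\CL_1,\dots,\CL_k)\exp\left(-\int_a^b\big[H(D(u)+h(u))-H(D(u))\big]\,du\right)\right].
\end{equation}
For $h\ge0$ the exponential is at most $1$, because $H$ is nondecreasing. If $h$ is a box of height $y$ and width $z/H(y)$ placed at $t$, it tends to $\exp(-ze^{\lambda D(t)})$ as $y\to\infty$, for every continuous path $D$. Thus \eqref{Obs} yields the Laplace transform of $e^{\lambda D(t)}$ jointly with the first $k$ curves. No probability has to be estimated and no coupling is needed.

Several ingredients come from earlier work. The induction is that of \cite{DM21}. The pairing of the depth $y$ with the width $z/H(y)$, and the resulting double exponential, are from \cite{Dim22}. The translation formula is due to Cameron and Martin \cite{CM44}, and the study of Gibbs measures on path space through translations or integration by parts is classical, see \cite{RY76,RZ93}. In the present setting, Dauvergne and Syed \cite{DS26} proved an integration by parts formula for $H$-Brownian Gibbsian line ensembles and used it to compute $\E[e^{D(t)}]$ for the KPZ line ensemble. Our Lemma \ref{Key} expresses the same balance between Brownian and interaction energy, for a finite translation. What we add is the observation that this identity determines the joint law of the next curve and the previous ones.

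\subsection{Outline of the paper}\label{Section1.2}
Section \ref{Section2} contains the definitions, the precise statement and two standard facts. The translation identity is derived in Section \ref{Section3}, and the proof is completed in Section \ref{Section4}. Section \ref{Section5}, which is not needed for the main theorem, applies the method to other Hamiltonians.

\section{Definitions, main result and basic lemmas}\label{Section2}

\subsection{Line ensembles and the (partial) $H$-Brownian Gibbs property}\label{Section2.1}
All intervals have nonempty interior, and all Brownian bridges have diffusion parameter $1$. We write $\llbracket p,q\rrbracket=\{i\in\mathbb Z:p\le i\le q\}$. A \emph{line ensemble} on an interval $\Lambda$ with $N\in\N\cup\{\infty\}$ curves is a random element $\CL$ of $C(\llbracket1,N\rrbracket\times\Lambda)$, with the topology of locally uniform convergence. As for any continuous process, its law is determined by the finite-dimensional distributions at a dense set of times. A \emph{Hamiltonian} is a continuous function $H:[-\infty,\infty)\to[0,\infty)$.

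\begin{definition}[\cite{CH16,Dim22}]\label{DefGibbs}
Put $\CL_0\equiv\infty$, and $\CL_{N+1}\equiv-\infty$ if $N<\infty$. The ensemble $\CL$ has the \emph{$H$-Brownian Gibbs property} if the following holds for all $[a,b]\subset\Lambda$ and all integers $1\le k_1\le k_2\le N$. Given the values of $\CL$ outside $\llbracket k_1,k_2\rrbracket\times(a,b)$, the law of $\CL_{k_1},\dots,\CL_{k_2}$ on $[a,b]$ has density proportional to
\[
\exp\Bigg(-\sum_{i=k_1-1}^{k_2}\int_a^bH\big(Q_{i+1}(u)-Q_i(u)\big)\,du\Bigg),\qquad Q_{k_1-1}=\CL_{k_1-1},\quad Q_{k_2+1}=\CL_{k_2+1},
\]
with respect to the law of independent Brownian bridges $Q_{k_1},\dots,Q_{k_2}$ with the same endpoints as these curves. The \emph{partial} $H$-Brownian Gibbs property requires this only for $k_2<N$.
\end{definition}

We only use the case $k_1=1$, $k_2=k$. For fixed $k$ and $[a,b]$ we write
\begin{equation}\label{Not}
X=(\CL_1,\dots,\CL_k)|_{[a,b]},\qquad g=\CL_{k+1}|_{[a,b]},\qquad D=g-X_k.
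\end{equation}
The term $i=0$ above is a constant, so the density is proportional to
\[
W(Q,g)=\exp\Bigg(-\sum_{i=1}^{k-1}\int_a^bH(Q_{i+1}-Q_i)\,du-\int_a^bH(g-Q_k)\,du\Bigg).
\]
Let $\Ef$ denote the average over independent Brownian bridges $Q=(Q_1,\dots,Q_k)$ from $X(a)$ to $X(b)$, with these endpoints and $g$ held fixed. Since the endpoints and $g$ are part of the conditioning, the Gibbs property gives, for every Borel function $\Psi\ge0$,
\begin{equation}\label{Gibbs}
\E[\Psi(X,g)]=\E\left[\frac{\Ef[\Psi(Q,g)W(Q,g)]}{\Ef[W(Q,g)]}\right].
\end{equation}

\subsection{Main result}\label{Section2.2}
Following \cite{Dim22}, we call a Hamiltonian \emph{$\lambda$-exponential}, where $\lambda>0$, if it is convex and satisfies \eqref{Exp}. The next two statements are the main results of \cite[Section 2.2]{Dim22}. The first contains Theorem \ref{ThmIntro}.

\begin{theorem}\label{ThmMain}
Let $H$ be a $\lambda$-exponential Hamiltonian. Let $\CL^1,\CL^2$ be line ensembles on $\Lambda$ with the partial $H$-Brownian Gibbs property, each having $N\in\N\cup\{\infty\}$ curves. If $\CL^1_1$ and $\CL^2_1$ have the same finite-dimensional distributions, then $\CL^1$ and $\CL^2$ have the same law.
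\end{theorem}

\begin{corollary}\label{CorMain}
Let $H$ be a $\lambda$-exponential Hamiltonian, and let $\CL^1,\CL^2$ be line ensembles on $\Lambda$ with $N_1<N_2\le\infty$ curves. If $\CL^1$ has the $H$-Brownian Gibbs property and $\CL^2$ has the partial one, then $\CL^1_1$ and $\CL^2_1$ do not have the same finite-dimensional distributions.
\end{corollary}

\subsection{Basic lemmas}\label{Section2.3}

\begin{lemma}\label{Mono}
A convex Hamiltonian is nondecreasing. If it satisfies \eqref{Exp}, then $H(y)\to\infty$ as $y\to\infty$.
\end{lemma}
\begin{proof}
A convex function with $H(x)>H(y)$ for some real $x<y$ tends to $\infty$ at $-\infty$, whereas $H(-\infty)$ is finite. So $H$ is nondecreasing. Under \eqref{Exp} it is eventually positive and $H(y+1)/H(y)\to e^\lambda>1$, which rules out a finite limit.
\end{proof}

For $Q\in C([a,b])^k$ and a smooth function $h$ with compact support in $(a,b)$, written $h\in C_c^\infty(a,b)$, put
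\[
Q+h=(Q_1+h,\dots,Q_k+h),\qquad R_h(Q)=\prod_{i=1}^k\exp\left(\int_a^bh''Q_i\,du-\frac12\int_a^b(h')^2\,du\right).
\]

\begin{lemma}[Cameron--Martin formula]\label{CM}
For any endpoints, any $h\in C_c^\infty(a,b)$ and any Borel function $\Phi\ge0$, we have $\Ef[\Phi(Q)]=\Ef[\Phi(Q+h)R_h(Q)]$.
\end{lemma}
\begin{proof}
By independence we may take $k=1$. The mean of $Q$ is affine, and its covariance is the Dirichlet Green function of $-d^2/du^2$ on $[a,b]$. Hence $\xi=\int_a^bh''Q\,du$ is centered, $\operatorname{Cov}(Q(t),\xi)=-h(t)$, and $\operatorname{Var}\xi=\int_a^b(h')^2\,du$. Reweighting the Gaussian process $Q$ by $R_h(Q)=e^{\xi-\operatorname{Var}(\xi)/2}$ keeps its covariance and adds $\operatorname{Cov}(Q(\cdot),\xi)=-h$ to its mean. Adding $h$ restores the original law.
\end{proof}

\section{Key lemma}\label{Section3}
For a bounded Borel function $h$ on $[a,b]$, the energy needed to raise $D$ by $h$ is
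\[
U_h(D)=\int_a^b\big[H(D(u)+h(u))-H(D(u))\big]\,du .
\]

\begin{lemma}\label{Key}
Let $H$ be any Hamiltonian, and suppose that \eqref{Gibbs} holds. Then for every $h\in C_c^\infty(a,b)$ and every Borel function $F\ge0$,
\begin{equation}\label{KeyEq}
\E\big[F(X)\,e^{-U_h(D)}\big]=\E\big[F(X+h)\,R_h(X)\big].
\end{equation}
In particular, the left side depends only on the law of $X$.
\end{lemma}
\begin{proof}
The definition of $W$ gives
\begin{equation}\label{Sym}
e^{-U_h(g-Q_k)}\,W(Q,g)=W(Q,g+h)\qquad\text{and}\qquad W(Q+h,g+h)=W(Q,g).
\end{equation}
Therefore Lemma \ref{CM}, applied to $\Phi(Q)=F(Q)W(Q,g+h)$, reads
\[
\Ef\big[F(Q)\,e^{-U_h(g-Q_k)}\,W(Q,g)\big]=\Ef\big[F(Q+h)\,R_h(Q)\,W(Q,g)\big].
\]
Divide by $\Ef[W(Q,g)]$, take expectations, and use \eqref{Gibbs} on each side.
\end{proof}

\section{Proofs of Theorem \ref{ThmMain} and Corollary \ref{CorMain}}\label{Section4}
For $v\in\{1,2\}$, let $X^v$ and $D^v$ be obtained from $\CL^v$ as in \eqref{Not}. The induction step is the following statement.

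\begin{proposition}\label{PropMain}
Let $H$ be a $\lambda$-exponential Hamiltonian, $k\in\N$ and $[a,b]\subset\Lambda$. Suppose that $\CL^1,\CL^2$ have the partial $H$-Brownian Gibbs property and at least $k+1$ curves each. If $X^1$ and $X^2$ have the same law, then so do $(X^1,D^1)$ and $(X^2,D^2)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Fix $[a,b]\subset\Lambda$. The first curves of the two ensembles have the same law on $[a,b]$. Since $\CL^v_{k+1}=X^v_k+D^v$ there, Proposition \ref{PropMain} and induction give the same conclusion for the first $k$ curves, for every finite $k\le N$. As $[a,b]$ is arbitrary, all finite-dimensional distributions of $\CL^1$ and $\CL^2$ agree.
\end{proof}

\subsection{Proof of Proposition \ref{PropMain}}\label{Section4.1}
Fix a Borel set $A\subset C([a,b])^k$.

\medskip
\noindent\textbf{Step 1.} We claim that for every step function $h\ge0$ on $[a,b]$,
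\begin{equation}\label{Equal}
\E\big[\mathbf 1_A(X^1)\,e^{-U_h(D^1)}\big]=\E\big[\mathbf 1_A(X^2)\,e^{-U_h(D^2)}\big].
\end{equation}
Choose $h_n\in C_c^\infty(a,b)$ with $0\le h_n\le h$ and $h_n\to h$ almost everywhere, by cutting $h$ off smoothly near $a$, $b$ and its jumps. By Lemma \ref{Key}, equation \eqref{Equal} holds for each $h_n$. Since $H$ is continuous and each path $D^v$ is bounded, $U_{h_n}(D^v)\to U_h(D^v)$. Since $H$ is nondecreasing, $e^{-U_{h_n}(D^v)}\le1$. The claim follows by bounded convergence.

\medskip
\noindent\textbf{Step 2.} Fix $a<t_1<\dots<t_m<b$ and $z_1,\dots,z_m>0$. As $H(y)\to\infty$, the intervals $I_j=(t_j,t_j+z_j/H(y))$ are disjoint and contained in $(a,b)$ for large $y$. Let $h_y$ equal $y$ on their union and $0$ elsewhere. For every $D\in C([a,b])$,
\begin{equation}\label{Limit}
U_{h_y}(D)=\sum_{j=1}^m\frac{z_j}{|I_j|}\int_{I_j}\frac{H(D(u)+y)-H(D(u))}{H(y)}\,du\;\xrightarrow[y\to\infty]{}\;\sum_{j=1}^mz_je^{\lambda D(t_j)},
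\end{equation}
because the integrand tends to $e^{\lambda D(u)}$ uniformly on $[a,b]$ by \eqref{Exp}, and $I_j$ shrinks to $t_j$. By \eqref{Equal} and bounded convergence,
\[
\E\Bigg[\mathbf 1_A(X^v)\exp\Bigg(-\sum_{j=1}^mz_je^{\lambda D^v(t_j)}\Bigg)\Bigg]
\]
does not depend on $v$. As a function of $(z_1,\dots,z_m)$, this is the Laplace transform of the finite measure $B\mapsto\mathbb P\big(X^v\in A,\ (e^{\lambda D^v(t_j)})_{j=1}^m\in B\big)$ on $[0,\infty)^m$. Such a measure is determined by its Laplace transform \cite[Theorem 5.3]{Kal02}. Since $A$ is arbitrary, the law of $(X^v,D^v(t_1),\dots,D^v(t_m))$ does not depend on $v$. By the continuity of $D^v$, neither does the law of $(X^v,D^v)$. \qed

\subsection{Proof of Corollary \ref{CorMain}}\label{Section4.2}
Suppose that the first curves have the same finite-dimensional distributions. Take $k=N_1$ and any $[a,b]\subset\Lambda$. By Proposition \ref{PropMain} and induction, $X^1$ and $X^2$ have the same law. Both ensembles satisfy \eqref{Gibbs}, the first with $g\equiv-\infty$, for which $U_h(D^1)=0$. Lemma \ref{Key} with $F=1$ thus gives $\E[e^{-U_h(D^2)}]=1$ for all $h\in C_c^\infty(a,b)$. As in Step 1, this extends to step functions $h\ge0$. Now \eqref{Limit} gives $\E[\exp(-e^{\lambda D^2(t)})]=1$ for $t\in(a,b)$, which is impossible as $D^2(t)$ is finite. \qed

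\section{Other Hamiltonians}\label{Section5}

\subsection{Nondecreasing Hamiltonians}\label{Section5.1}
If $H$ is constant and $N\ge2$, the conclusion of Theorem \ref{ThmMain} is false: take independent Brownian motions and add $1$ to the second. Among nondecreasing Hamiltonians, and so among convex ones, this is the only exception.

\begin{theorem}\label{ThmMono}
Theorem \ref{ThmMain} holds for every nonconstant nondecreasing Hamiltonian $H$.
\end{theorem}
\begin{proof}
It suffices to prove Proposition \ref{PropMain} for such $H$. We replace tall boxes by rapidly oscillating step functions, a standard device known in control theory as chattering.

Let $J=\R$ if $H$ is uniformly continuous on $\R$, and $J=[0,\infty)$ otherwise. In both cases, for each $M>0$ the increment $H(x+c)-H(x)$ is bounded below uniformly in $x\in\R$ and $c\in J\cap[-M,M]$. So for $J$-valued $h$, the variable $U_h(D^v)$ has a deterministic lower bound that depends on $h$ only through $\sup|h|$. The cutoff argument of Section \ref{Section4.1} therefore proves \eqref{Equal} for all $J$-valued step functions.

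\medskip
\noindent\textbf{Step 1.} Let $h_1,\dots,h_m$ be $J$-valued step functions. We show that the law of
\begin{equation}\label{Vec}
\big(X^v,U_{h_1}(D^v),\dots,U_{h_m}(D^v)\big)
\end{equation}
does not depend on $v$. Take $z_1,\dots,z_m>0$ with $\sum_jz_j<1$. Divide $[a,b]$ into $n$ equal cells, and in each cell choose disjoint intervals that occupy the fractions $z_1,\dots,z_m$ of it. Let $h^{(n)}$ equal $h_j$ on the $j$-th interval of every cell, and $0$ elsewhere. Each function $H(D^v+h_j)-H(D^v)$ is Riemann integrable, so $U_{h^{(n)}}(D^v)\to\sum_jz_jU_{h_j}(D^v)$. By \eqref{Equal} and bounded convergence, the Laplace transforms
\[
\E\Big[\mathbf 1_A(X^v)\exp\Big(-\sum\nolimits_jz_jU_{h_j}(D^v)\Big)\Big],\qquad v\in\{1,2\},
\]
agree on a nonempty open set. They are analytic on $(0,\infty)^m$, because the $U_{h_j}(D^v)$ are bounded below. Hence they agree on $(0,\infty)^m$, which proves the claim.

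\medskip
\noindent\textbf{Step 2.} Define a continuous map $\Gamma:\R\to\R^{J\cap\mathbb Q}$ by $\Gamma(x)_c=H(x+c)-H(x)$. For $t\in(a,b)$ and $h=c\mathbf 1_{(t,t+\varepsilon)}$ we have $\varepsilon^{-1}U_h(D^v)\to\Gamma(D^v(t))_c$ as $\varepsilon\downarrow0$. By Step 1, the law of
\[
\big(X^v,\Gamma(D^v(t_1)),\dots,\Gamma(D^v(t_m))\big)
\]
does not depend on $v$, for any $t_1,\dots,t_m\in(a,b)$. It remains to check that $\Gamma$ is injective. Indeed, for compact $K\subset\R$ the event $\{D^v(t)\in K\}$ then says that $\Gamma(D^v(t))$ lies in the compact set $\Gamma(K)$, and so $\Gamma$ can be removed from the last display.

Suppose that $\Gamma(x)=\Gamma(x+p)$ with $p>0$. By continuity, $H(r+p)-H(r)$ equals a constant $\kappa$ for all $r\in x+J$. Thus $H$ is a linear function plus a periodic one on $[x,\infty)$. As it also has a finite limit at $-\infty$, it is uniformly continuous, and so $J=\R$. Letting $r\to-\infty$ gives $\kappa=0$. Then $H$ is periodic and monotone, hence constant, which is a contradiction.
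\end{proof}

\subsection{Non-intersecting ensembles}\label{Section5.2}
The \emph{partial Brownian Gibbs property} of \cite{DM21} requires that $\CL_1>\CL_2>\cdots$ on $\Lambda$ almost surely, and that the condition in Definition \ref{DefGibbs} hold for $k_2<N$ with the exponential weight replaced by the indicator that $Q_{k_1-1}>\dots>Q_{k_2+1}$ on $[a,b]$.

\begin{theorem}[\cite{DM21}]\label{ThmWall}
Theorem \ref{ThmMain} holds with the partial Brownian Gibbs property in place of the partial $H$-Brownian Gibbs property.
\end{theorem}
\begin{proof}
Now \eqref{Gibbs} holds with $W(Q,g)=\mathbf 1\{Q_1>\dots>Q_k>g\text{ on }[a,b]\}$. For $h\ge0$, the identities \eqref{Sym} remain true with $\mathbf 1\{Q_k-g>h\text{ on }[a,b]\}$ in place of $e^{-U_h(g-Q_k)}$. So the proof of Lemma \ref{Key} gives, for nonnegative $h\in C_c^\infty(a,b)$,
\[
\mathbb P\big(X\in A,\ -D>h\text{ on }[a,b]\big)=\E\big[\mathbf 1_A(X+h)R_h(X)\big].
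\]
Fix distinct $t_1,\dots,t_m\in(a,b)$, numbers $z_j\ge0$, and $\phi\in C_c^\infty(\R)$ with $0\le\phi\le1=\phi(0)$. Take $h(u)=\sum_jz_j\phi(n(u-t_j))$ and let $n\to\infty$. Since $-D$ is continuous and positive, the left side tends to $\mathbb P(X\in A,\ -D(t_j)>z_j\text{ for all }j)$. Hence the law of $X$ determines that of $(X,D)$, and the induction of Section \ref{Section4} applies.
\end{proof}

\end{document}
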